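\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{pbm}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Cost}{\mathsf{Cost}}
\newcommand{\Visit}{\mathsf{Visit}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\rk}{\mathsf{rk}}

\begin{document}

\title[Subgame perfect secure equilibria in multiplayer games]{On Subgame Perfect Secure Equilibria in Multiplayer Quantitative Reachability Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{turn-based quantitative games, reachability objectives, subgame perfect secure equilibrium, memory bounds}

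\begin{abstract}
We consider turn-based games on finite graphs in which each of $n$ players wants to reach a goal set at the lowest possible cost. Brihaye, Bruy\`ere, De Pril and Gimbert proved that subgame perfect secure equilibria exist for two players and unit costs. They left open the cases of more players and of weighted edges, as well as the question of memory. We prove that such an equilibrium exists for any number of players and any real edge costs under which all cycles have positive cost. It uses at most $n^2 2^n|V|$ memory states, whatever the costs, and it plays no unnecessary cycle in any subgame. The memory bound is optimal up to a factor polynomial in $n$. Existence fails if cycles of cost zero are allowed, and it also fails for discounted costs.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{General framework.}
A system made of several components with separate objectives can be modeled as a multiplayer game on a graph, and its stable behaviors as equilibria of this game. Two refinements of Nash equilibrium are of particular use in synthesis. In a \emph{subgame perfect} equilibrium, the strategies remain in equilibrium after every history, so that all threats are credible. In a \emph{secure} equilibrium~\cite{CHJ06}, a player moreover cannot, at no loss to himself, harm some of the others without helping any of them. This guarantee underlies assume-guarantee synthesis~\cite{CH07}.

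Brihaye, Bruy\`ere, De Pril and Gimbert~\cite{BBDG13} combined the two requirements into the notion of \emph{subgame perfect secure equilibrium}. They studied it in quantitative reachability games, where a player pays for the edges taken before his goal set is reached, and they proved existence for two players when every edge costs~$1$. Their proof takes a limit of equilibria of truncated games, and so gives no bound on memory.

\subsection*{Our contribution.}
The following problems are raised in the conclusion of~\cite{BBDG13}.

\begin{pbm}\label{pb:ex}
Does a subgame perfect secure equilibrium exist when there are more than two players? Does one exist when each edge carries a tuple of positive costs, one per player?
\end{pbm}

\begin{pbm}\label{pb:mem}
How much memory do these equilibria need?
\end{pbm}

That paper also suggests that the notion should help to avoid \emph{unnecessary cycles}, which only postpone the next visit to a goal set. For games with $n$ players and vertex set $V$, we prove the following.
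\begin{itemize}
\item If every cycle has positive cost for every player, there is a subgame perfect secure equilibrium with at most $n^22^n|V|$ memory states, and with no unnecessary cycle in any subgame (Theorem~\ref{thm:main}).
\item In some games with positive costs, every such equilibrium needs $\Omega(2^n|V|/\sqrt n)$ memory states (Theorem~\ref{thm:lower}).
\item The hypothesis on cycles cannot be relaxed to non-negative costs, and continuity of the cost functions is not sufficient for existence (Theorem~\ref{thm:none}).
\end{itemize}
Thus Problem~\ref{pb:ex} has a positive answer, and Problem~\ref{pb:mem} is solved up to a factor polynomial in $n$. A subgame perfect secure equilibrium is both subgame perfect and secure, so the memory bound also holds for these two weaker notions.

\subsection*{Related work.}
The closest result since~\cite{BBDG13} is due to De Pril, Flesch, Kuipers, Schoenmakers and Vrieze~\cite{DFKSV14}. They prove that multiplayer games have secure equilibria when the payoffs are bounded and continuous, which covers quantitative reachability, or when they are Borel with finite range. These equilibria rely on punishments that need not be credible. Secure equilibria of two-player weighted games are studied in~\cite{BMR14}. To our knowledge, the existence of subgame perfect secure equilibria in quantitative reachability games was known only in the case treated in~\cite{BBDG13}.

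More is known about subgame perfection without security. With unit costs, finite-memory subgame perfect equilibria exist~\cite{BBMR15}, and their constrained existence problem is {\sf PSpace}-complete~\cite{BBGRV20}. A memory bound exponential in both $n$ and $|V|$ is given in~\cite{BBGT21}, for the more demanding task of realizing a prescribed equilibrium cost profile. For Nash equilibria, Main~\cite{Main} obtains memory bounds that depend only on the number of players. Our lower bound shows that no such bound holds for subgame perfect equilibria in weighted games. Subgame perfection for general preferences over finitely many payoffs is studied in~\cite{BGMR26}, whereas our games have infinitely many cost profiles.

Our proofs use several earlier ideas. From~\cite{DFKSV14} comes the idea of obtaining security by keeping only optimal edges and then choosing, among the remaining plays, one that is worst for the players as a whole. The extended graph and its layers are used in~\cite{BBGRV20}. Tightening requirements until a fixed point is reached is the method of~\cite{FP17,BBGRV20,BLPR17}, and our update rule is close to Brice's weak negotiation function~\cite{Bri26}. What is new here is to run this iteration on subgraphs rather than on plays, together with the extension lemma (Lemma~\ref{lem:ext}), which shows that some subgraph survives. The exponential part of our lower bound follows a pattern familiar from generalized reachability games~\cite{FH10}. Two of our counterexamples encode a game of Solan and Vieille~\cite{SV03}.

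\subsection*{Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:ex} proves existence and the upper bound on memory, and Section~\ref{sec:lower} proves the lower bound. The counterexamples are in Section~\ref{sec:none}. No proof depends on an external result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Games, Strategies and Equilibria}

\begin{defi}
A \emph{quantitative reachability game} $\G$ consists of
\begin{itemize}
\item a set of players $\Pi=\{1,\dots,n\}$;
\item a finite directed graph $(V,E)$ in which every vertex has a successor, and a partition $(V_i)_{i\in\Pi}$ of $V$, player $i$ being the \emph{owner} of the vertices in $V_i$;
\item for each player $i$, a goal set $F_i\subseteq V$ and a function $c_i\colon E\to\R$.
\end{itemize}
The game has \emph{positive cycles} if, for every $i$, the sum of $c_i$ along every cycle is strictly positive.
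\end{defi}

Both models of~\cite{BBDG13}, with unit costs and with tuples of strictly positive costs, have positive cycles.

Fix an initial vertex $v_0$. A \emph{play} is an infinite path from $v_0$, and a \emph{history} is a non-empty finite one. For a play or history $\rho$, let $\Visit(\rho)$ be the set of players $i$ such that $\rho$ meets $F_i$. If $l$ is the first index with $\rho_l\in F_i$, then
\[
\Cost_i(\rho)=\sum_{k<l}c_i(\rho_k,\rho_{k+1}).
\]
If there is no such index, $\Cost_i(\rho)=+\infty$. We write $\Cost(\rho)=(\Cost_i(\rho))_{i\in\Pi}$. For $a,b\in(\R\cup\{+\infty\})^n$, the \emph{secure preference} of player $j$ is defined by
\[
a\prec_j b\quad\text{iff}\quad b_j<a_j,\ \text{ or }\ \big(a_j=b_j,\ a\ne b,\text{ and } a_i\le b_i\text{ for all }i\big).
\]
This relation is unchanged when the same vector of $\R^n$ is added to $a$ and $b$.

A \emph{strategy} $\sigma_i$ of player $i$ maps each history ending in $V_i$ to a successor of its last vertex. Let $\sigma=(\sigma_i)_{i\in\Pi}$ be a strategy profile and $h$ a history. The \emph{outcome after $h$} is the play that begins with $h$ and then follows $\sigma$. A \emph{$j$-deviation after $h$} is a play that begins with $h$ and then follows $\sigma_i$ for all $i\ne j$. It may depart from $\sigma_j$ infinitely often.

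\begin{defi}[\cite{BBDG13}]
The profile $\sigma$ is a \emph{subgame perfect secure equilibrium} if, for every history $h$, with outcome $\rho$ after $h$, no player $j$ has a $j$-deviation $\rho'$ after $h$ with $\Cost(\rho)\prec_j\Cost(\rho')$.
\end{defi}

Requiring this only for $h=v_0$ defines a \emph{secure equilibrium}. Forbidding only the deviations with $\Cost_j(\rho')<\Cost_j(\rho)$, after every $h$, defines a \emph{subgame perfect equilibrium}.

A strategy \emph{uses $N$ memory states} if it is computed by a deterministic machine with $N$ states. The machine updates its state on reading each edge, and its output depends on its state and on the current vertex. A profile uses $N$ memory states if one such machine computes all its strategies.

Following~\cite{BBDG13}, a play $\rho$ has an \emph{unnecessary cycle} between positions $k<l$ if $\rho_k=\rho_l$ and $\Visit(\rho_0\dots\rho_k)=\Visit(\rho_0\dots\rho_l)\ne\Visit(\rho)$. A profile has \emph{no unnecessary cycle in any subgame} if, for every history $h=h_0\dots h_m$, the outcome after $h$ has no unnecessary cycle between positions $k<l$ with $k\ge m$.

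\subsection{The Extended Graph}\label{sub:ext}

Assume that $\G$ has positive cycles. The \emph{extended graph} records the goal sets already visited. Its vertices are the pairs $(v,I)$ with $\Visit(v)\subseteq I\subseteq\Pi$, and $(v,I)$ has the same owner as $v$. Each $(v,v')\in E$ gives an edge $e$ from $(v,I)$ to $(v',I\cup\Visit(v'))$, with \emph{weights}
\[
w_i(e)=\begin{cases}c_i(v,v')&\text{if }i\notin I,\\ 0&\text{if }i\in I.\end{cases}
\]
The \emph{layer} $X_I$ is the set of vertices with second component $I$; empty layers are ignored. An edge with source in $X_I$ either stays in $X_I$ or enters a \emph{later} layer, that is, a layer $X_J$ with $J\supsetneq I$. A cycle inside $X_I$ has positive weight for every $i\notin I$.

In the extended graph, any infinite path is called a play. For such a play $\pi$, let $W_i(\pi)$ be the limit of the partial sums of $w_i$ along $\pi$. If $\pi$ reaches a layer $X_J$ with $i\in J$, these sums are eventually constant. Otherwise they tend to $+\infty$, because a finite path decomposes into simple cycles and one simple path. We put $W(\pi)=(W_i(\pi))_{i\in\Pi}$.

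Plays of $\G$ from $v_0$ correspond bijectively to plays from $(v_0,\Visit(v_0))$, and under this correspondence $\Cost$ becomes $W$. The common prefix of two plays contributes the same real vector to both. Hence, after a history leading to an extended vertex $x$, it is enough to compare the vectors $W(\pi)$ of the continuations $\pi$ from $x$.

\section{Existence of a Subgame Perfect Secure Equilibrium}\label{sec:ex}

\begin{thm}\label{thm:main}
Every $n$-player quantitative reachability game with positive cycles has, from every initial vertex, a subgame perfect secure equilibrium that uses at most $n^22^n|V|$ memory states and has no unnecessary cycle in any subgame.
\end{thm}

The idea is as follows. At each moment the players agree on a subgraph, and they follow a play of this subgraph whose cost profile is lexicographically largest. No deviation within the subgraph can then raise some costs without lowering another. A player who leaves the subgraph makes the others switch to a new subgraph, in which he pays strictly more. We therefore need a family of subgraphs, each of which is supported by punishments taken from the family.

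We build such a family one layer at a time, starting from the latest layers. Fix a layer $X_I$. Suppose that each later layer $X_J$ has been given a set $B_J$ of edges whose set of sources is exactly $X_J$.

\begin{defi}\label{def:sel}
Let $H$ be a set of edges with sources in $X_I$. Let $D$ be the set of these sources, and let $D^+$ be the union of $D$ and all later layers. We call $H$ a \emph{selection} with \emph{domain} $D$ if every edge of $H$ ends in $D^+$. It is \emph{total} if $D=X_I$.

An \emph{$H$-play} is a play that uses only edges of $H$ and of the sets $B_J$, $J\supsetneq I$. For $x\in D^+$ and $i\in\Pi$, put
\[
\val_i^H(x)=\sup\{W_i(\pi)\mid \pi\text{ is an $H$-play from }x\}\in\R\cup\{+\infty\}.
\]
If $e=(x,y)$ is any edge with $x\in X_I$ and $y\in D^+$, and $i$ is the owner of $x$, put
\[
q^H(e)=w_i(e)+\val_i^H(y).
\]
The selection $H$ is \emph{balanced} if $q^H(e)=\val_i^H(x)$ for every $e=(x,y)\in H$, where $i$ is the owner of $x$.
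\end{defi}

If $i$ owns $x\in D$, then $\val_i^H(x)$ is the maximum of $q^H(e)$ over the edges $e\in H$ leaving $x$. So $H$ is balanced exactly when, at each vertex, all selected edges have the same value of $q^H$.

A selection $H'$ \emph{extends} $H$ if both have the same edges leaving each vertex of $D$. In that case the $H'$-plays from a vertex of $D^+$ are exactly the $H$-plays, so the values on $D^+$ agree.

\begin{defi}\label{def:stable}
A non-empty set $\HH$ of balanced total selections of $X_I$ is \emph{stable} if the following holds. For every $H\in\HH$ and every edge $e\notin H$ leaving a vertex $x\in X_I$, with owner $i$, there is $H'\in\HH$ such that $\val_i^H(x)<q^{H'}(e)$.
\end{defi}

The next proposition is the key to Theorem~\ref{thm:main}.

\begin{prop}\label{prop:stable}
For every choice of the sets $B_J$, $J\supsetneq I$, the layer $X_I$ has a stable set of selections.
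\end{prop}

We first derive the theorem from it, and then prove it in Section~\ref{sub:stable}.

\subsection{From Stable Sets to an Equilibrium}

We treat the layers in order of decreasing $|I|$. When $X_I$ is reached, the sets $B_J$ of the later layers are already defined, and Proposition~\ref{prop:stable} gives a stable set $\HH_I$. For each player $i$ and each $y\in X_I$, choose $P(i,y)\in\HH_I$ that maximizes $\val_i^H(y)$ over $H\in\HH_I$. Let
\[
\PP_I=\{P(i,y)\mid i\in\Pi,\ y\in X_I\},\qquad\text{so that }|\PP_I|\le n|V|,
\]
and let $B_I$ be any element of $\PP_I$. If $H$ is a selection of $X_I$ and $y$ lies in a later layer $X_J$, then the $H$-plays from $y$ are the $B_J$-plays from $y$. In particular,
\begin{equation}\label{eq:later}
\val_i^H(y)=\val_i^{B_J}(y)\quad\text{for all }i\in\Pi.
\end{equation}

For $m\in\Pi$, let $\le_m$ be the lexicographic order on $(\R\cup\{+\infty\})^n$ that compares coordinate $m$ first, and then the others by increasing index. This total order extends the componentwise order and is invariant under adding a vector of $\R^n$. An $H$-play $\pi$ from $x$ is \emph{$m$-maximal} if $W(\pi')\le_m W(\pi)$ for all $H$-plays $\pi'$ from $x$. In that case $W_m(\pi)=\val_m^H(x)$.

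\begin{lem}\label{lem:max}
For all $I$, $H\in\PP_I$ and $m\in\Pi$, one can choose a map $s_{H,m}$ on $X_I$, with $(x,s_{H,m}(x))\in H$ for all $x$, so that the following holds. For every $x\in X_I$, the play $\pi(x,H,m)$ that starts at $x$, follows $s_{H,m}$ in $X_I$, and follows $s_{B_J,m}$ in each later layer $X_J$, is an $m$-maximal $H$-play.
\end{lem}

\begin{proof}
We use induction on decreasing $|I|$, so the claim holds in the later layers.

Let $Y$ be the set of vertices of $X_I$ from which some $H$-play stays in $X_I$ forever. Every $x\in Y$ has an $H$-edge into $Y$, and we let $s_{H,m}$ follow such an edge. The resulting play has weight $+\infty$ for every $i\notin I$, and all plays from $x$ have weight $0$ for $i\in I$. So it is $m$-maximal.

The $H$-edges inside $X_I\setminus Y$ form an acyclic graph, and no $H$-edge leads from $X_I\setminus Y$ to $Y$. We treat the vertices of $X_I\setminus Y$ in reverse topological order. When $x$ is treated, every $y$ with $(x,y)\in H$ already has its $m$-maximal play $\pi_y$. We let $s_{H,m}(x)$ be such a vertex $y$ for which the vector $w(x,y)+W(\pi_y)$ is largest for $\le_m$. By invariance of $\le_m$, the play $x\pi_y$ is $m$-maximal.
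\end{proof}

We now define the profile $\sigma$ by a machine. Its states are the pairs $(H,m)$ with $H\in\PP_I$ for some $I$, and $m\in\Pi$. There are at most $n^22^n|V|$ of them. The set $I$ will always be the set of players whose goal has been visited. So the state and the current vertex $v$ determine the extended vertex $x=(v,I)$. The initial state is $(B_{\Visit(v_0)},1)$.

In state $(H,m)$, the owner $i$ of $x$ is told to move to $s_{H,m}(x)$. If the edge actually taken is $(x,y)$, the new state is $(H',m')$, where
\[
m'=\begin{cases}m&\text{if }y=s_{H,m}(x),\\ i&\text{otherwise,}\end{cases}
\qquad
H'=\begin{cases}
B_J&\text{if $y$ is in a later layer }X_J,\\
H&\text{if }y\in X_I\text{ and }(x,y)\in H,\\
P(i,y)&\text{if }y\in X_I\text{ and }(x,y)\notin H.
\end{cases}
\]
The update has two properties:
\begin{align}
(x,y)\in H&\ \Longrightarrow\ \val_j^{H'}(y)=\val_j^H(y)\text{ for all }j\in\Pi,\label{eq:in}\\
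(x,y)\notin H&\ \Longrightarrow\ \val_i^H(x)<w_i(x,y)+\val_i^{H'}(y).\label{eq:out}
\end{align}
The first follows from~\eqref{eq:later}. The second follows from the stability of $\HH_I$, together with the choice of $P(i,y)$ if $y\in X_I$, and with~\eqref{eq:later} otherwise.

\begin{lem}\label{lem:dev}
Suppose that a history leads to the extended vertex $x$ and the state $(H,m)$. The outcome after this history continues with $\pi=\pi(x,H,m)$. If $\pi'$ is the continuation from $x$ of a $j$-deviation, then $W_j(\pi)\le W_j(\pi')$, and if equality holds then $\pi'$ is an $H$-play.
\end{lem}

\begin{proof}
The first claim is immediate from the definition of the machine. For the second, we may assume $\pi'\neq\pi$. Write $\pi'=x_0x_1\dots$, and let $(H_r,m_r)$ be the state at $x_r$. Let $t$ be the last position of the longest common prefix of $\pi$ and $\pi'$. Then $j$ owns $x_t$. Since only player $j$ disobeys the machine, $m_r=j$ for all $r>t$. Put
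\[
\varphi_r=\sum_{k<r}w_j(x_k,x_{k+1})+\val_j^{H_r}(x_r).
\]
The suffix of $\pi$ from position $t$ is an $H_t$-play, so $W_j(\pi)\le\varphi_t$. For each $r\ge t$, one of three cases occurs.
\begin{itemize}
\item Player $j$ does not own $x_r$. Then $r>t$ and $x_{r+1}=s_{H_r,j}(x_r)$. The edge $(x_r,x_{r+1})$ lies in $H_r$ and begins a $j$-maximal $H_r$-play. Thus $\val_j^{H_r}(x_r)\le w_j(x_r,x_{r+1})+\val_j^{H_r}(x_{r+1})$, and~\eqref{eq:in} gives $\varphi_r\le\varphi_{r+1}$.
\item Player $j$ owns $x_r$ and $(x_r,x_{r+1})\in H_r$. Since $H_r$ is balanced, \eqref{eq:in} gives $\varphi_r=\varphi_{r+1}$.
\item Player $j$ owns $x_r$ and $(x_r,x_{r+1})\notin H_r$. Then~\eqref{eq:out} gives $\varphi_r<\varphi_{r+1}$.
\end{itemize}
So $(\varphi_r)_{r\ge t}$ is non-decreasing. If $\pi'$ reaches a layer $X_J$ with $j\in J$, this sequence is eventually equal to $W_j(\pi')$. Otherwise $W_j(\pi')=+\infty$. Either way,
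\[
W_j(\pi)\le\varphi_r\le W_j(\pi')\qquad\text{for all }r\ge t.
\]
If $W_j(\pi)=W_j(\pi')$, whether finite or not, the third case therefore never occurs. Then $(x_r,x_{r+1})\in H_r$ for all $r\ge0$. By the update rule, $H_r$ equals $H$ in the layer of $x$ and equals $B_J$ in each later layer $X_J$. Hence $\pi'$ is an $H$-play.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any history, and keep the notation of Lemma~\ref{lem:dev}. Suppose that $W(\pi)\prec_jW(\pi')$. The lemma rules out $W_j(\pi')<W_j(\pi)$. So $W_j(\pi')=W_j(\pi)$, and $W(\pi')$ is componentwise at least $W(\pi)$ and different from it. By the lemma again, $\pi'$ is an $H$-play. This contradicts the $m$-maximality of $\pi$. By Section~\ref{sub:ext}, $\sigma$ is a subgame perfect secure equilibrium.

Its memory was counted above. Finally, $\pi$ follows one fixed map in each layer. If it repeats an extended vertex, it stays in that layer forever and visits no new goal set. So $\sigma$ has no unnecessary cycle in any subgame.
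\end{proof}

\subsection{Proof of Proposition~\ref{prop:stable}}\label{sub:stable}

We discard selections that cannot be supported, and we show that at least one always remains.

A \emph{threshold function} $\theta$ assigns an element of $\R\cup\{+\infty\}$ to each edge with source in $X_I$. A selection $H$ with domain $D$ \emph{respects} $\theta$ if it is balanced and
\[
\val_i^H(x)<\theta(e)\quad\text{for every edge $e\notin H$ leaving a vertex $x\in D$, where $i$ owns $x$.}
\]
Let $\HH(\theta)$ be the set of total selections that respect $\theta$.

We define a sequence $\theta_0\ge\theta_1\ge\cdots$. Put $\theta_0(e)=0$ if the owner of the source of $e$ belongs to $I$, and $\theta_0(e)=+\infty$ otherwise. Suppose that $\HH(\theta_k)\ne\emptyset$ and that some edge $e$ satisfies
\[
\max_{H\in\HH(\theta_k)}q^H(e)<\theta_k(e).
\]
Then we choose \emph{one} such edge, let $\theta_{k+1}(e)$ be this maximum, and leave the other thresholds unchanged. If this is not possible, we stop. There are finitely many selections, so each threshold can take only finitely many values. The sequence therefore stops at some $\theta_K$.

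The sets $\HH(\theta_k)$ decrease with $k$. By induction on $k$,
\begin{equation}\label{eq:inv}
q^H(e)\le\theta_k(e)\qquad\text{for all $H\in\HH(\theta_k)$ and all edges $e$ with source in $X_I$.}
\end{equation}
If the owner of the source of $e$ belongs to $I$, then $q^H(e)=0$ for all $H$, so the threshold of $e$ is never lowered.

\begin{lem}[Extension lemma]\label{lem:ext}
For every $k\le K$, every selection that respects $\theta_k$ extends to an element of $\HH(\theta_k)$.
\end{lem}

\begin{proof}
We use induction on $k$. Let $H$ respect $\theta_k$, let $D$ be its domain, and suppose that $Z=X_I\setminus D$ is not empty. It suffices to extend $H$ to a selection that respects $\theta_k$ and has a larger domain, since this step can be repeated.

For $z\in Z$, let $\mu(z)$ be the minimum of $q^H(e)$ over the edges $e$ from $z$ to $D^+$, and let $C(z)$ be the set of those edges that attain it. If there is no edge from $z$ to $D^+$, put $\mu(z)=+\infty$ and $C(z)=\emptyset$. When $C(z)\ne\emptyset$, the set $H_z=H\cup C(z)$ is a balanced selection that extends $H$, and it gives the value $\mu(z)$ to the owner of $z$ at $z$.

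For $l\le k$, call $z$ \emph{$l$-ready} if $C(z)\ne\emptyset$ and $\mu(z)<\theta_l(e)$ for every edge $e\notin C(z)$ leaving $z$. Since $\theta_k\le\theta_l$, the selection $H_z$ then respects $\theta_l$. So we are done if some vertex is $k$-ready. Two cases remain.

\medskip\noindent\emph{Case 1: no vertex is $0$-ready.}
If the owner of $z\in Z$ is not in $I$, then $\mu(z)=+\infty$, since otherwise $z$ would be $0$-ready. Hence, for each $z\in Z$, all edges from $z$ to $D^+$ have the same value of $q^H$. This value is $0$ if the owner is in $I$, and $+\infty$ otherwise. It follows that every $z\in Z$ has a successor in $Z$, since otherwise $C(z)$ would contain all edges leaving $z$, and $z$ would be $0$-ready.

Let $H'$ be the total selection obtained by adding to $H$ all edges with source in $Z$. From each vertex of $Z$, some $H'$-play stays in $Z$ forever. So $\val_i^{H'}=+\infty$ on $Z$ for every $i\notin I$. Consequently, all edges leaving a given $z\in Z$ have the same value of $q^{H'}$, again $0$ or $+\infty$ according to the owner. Thus $H'$ is balanced. It omits no edge leaving $Z$, so it respects $\theta_k$.

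\medskip\noindent\emph{Case 2: some vertex is $0$-ready, but none is $k$-ready.}
We show that this is impossible. Let $l<k$ be the largest index for which some vertex is $l$-ready. Let $e=(b,u)$ be the edge at which $\theta_l$ and $\theta_{l+1}$ differ, and let $i$ be the owner of $b$. Then $i\notin I$. No vertex is $(l+1)$-ready, and only the threshold of $e$ has changed. Therefore $b$ is the \emph{only} $l$-ready vertex, $e\notin C(b)$, and
\[
\theta_{l+1}(e)\le\mu(b)<\theta_l(e).
\]
By the induction hypothesis for $l$, the selection $H_b$ extends to some $H'\in\HH(\theta_l)$. The definition of $\theta_{l+1}(e)$ gives
\begin{equation}\label{eq:contra}
q^{H'}(e)\le\theta_{l+1}(e)\le\mu(b)<+\infty.
\end{equation}
If $u\in D^+$, then $q^{H'}(e)=q^H(e)>\mu(b)$ because $e\notin C(b)$, which contradicts~\eqref{eq:contra}. So $u\in Z$.

We claim that every $z\in Z\setminus\{b\}$ has an $H'$-edge into $Z$. Suppose instead that all $H'$-edges leaving $z$ end in $D^+$, and let $j$ be the owner of $z$. Then $C(z)\ne\emptyset$ and $\mu(z)\le\val_j^{H'}(z)$. Let $f\notin C(z)$ be an edge leaving $z$.
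\begin{itemize}
\item If $f\notin H'$, then $\mu(z)\le\val_j^{H'}(z)<\theta_l(f)$, because $H'$ respects $\theta_l$.
\item If $f\in H'$, then $f$ ends in $D^+$, and $\mu(z)<q^H(f)=q^{H'}(f)\le\theta_l(f)$ by~\eqref{eq:inv}.
\end{itemize}
So $z$ is $l$-ready, although $z\ne b$. This proves the claim.

By the claim, we can start at $u$ and follow $H'$-edges inside $Z$ for as long as we have not reached $b$. If we never reach $b$, we obtain an $H'$-play inside $X_I$, so $q^{H'}(e)=+\infty$. If we reach $b$, possibly at once, then $e$ followed by this path is a cycle inside $X_I$. Its weight $\gamma$ for player $i$ is positive, and
\[
q^{H'}(e)\ \ge\ \gamma+\val_i^{H'}(b)\ =\ \gamma+\mu(b)\ >\ \mu(b).
\]
Both alternatives contradict~\eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
The empty selection respects $\theta_K$, so $\HH(\theta_K)\ne\emptyset$ by Lemma~\ref{lem:ext}. Since the sequence stops at $\theta_K$, every edge $e$ with source in $X_I$ has some $H'\in\HH(\theta_K)$ with $\theta_K(e)\le q^{H'}(e)$. If $H\in\HH(\theta_K)$ omits $e$, and $i$ owns the source $x$ of $e$, then $\val_i^H(x)<\theta_K(e)\le q^{H'}(e)$. Hence $\HH(\theta_K)$ is stable.
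\end{proof}

\begin{rem}
The construction is effective. A layer has at most $2^{|E|}$ selections. The values of each are found by detecting cycles and then maximizing over an acyclic graph, as in Lemma~\ref{lem:max}. The whole machine is therefore computed with $2^{O(|E|+n)}$ additions and comparisons.
\end{rem}

\section{Optimality of the Memory Bound}\label{sec:lower}

We show that the factors $2^n$ and $|V|$ in Theorem~\ref{thm:main} are both needed, in the same game and for a single player.

\begin{thm}\label{thm:lower}
For all $n\ge6$ and $k\ge1$, there is an $n$-player game with positive integer costs and at most $4k+n^2$ vertices such that, in every subgame perfect secure equilibrium, the strategy of player~$1$ needs at least
\[
k\binom{n-4}{\lfloor (n-4)/2\rfloor}
\]
memory states. For $k\ge n^2$, this number is $\Omega(2^n|V|/\sqrt n)$.
\end{thm}

Let $p=n-4$. The game has three parts. The first lets any subset of the players $5,\dots,n$ reach their goals. The second is a ring that forces player~1 to count laps modulo $k$. The third tests whether he remembers the subset. Player~1 owns all vertices outside the ring. Every edge costs $1$ for every player unless stated otherwise.

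\emph{The choice of a subset.} The initial vertex is $d_0$. For $1\le a\le p$, there are edges $d_{a-1}\to d_a$ and $d_{a-1}\to f_a\to d_a$.

\emph{The ring.} It has the $4k$ vertices
\begin{equation}\label{eq:list}
u^1_1,\,u^2_1,\ \dots,\ u^1_k,\,u^2_k,\quad u^3_1,\,u^4_1,\ \dots,\ u^3_k,\,u^4_k,
\end{equation}
where $u^i_r$ belongs to player $i$. Each has an edge to the vertex listed just \emph{before} it, and $u^1_1$ has an edge to $u^4_k$. We identify $d_p$ with $u^4_k$. Each ring vertex $u$ also has an \emph{exit} edge to a vertex $g$. For player $i\le4$, this edge costs $1+(4k+1)\rk_i(u)$, where the ranks are as follows, with $r^+=r+1$ for $r<k$ and $k^+=1$:
\[
\begin{array}{c|cccc}
 &\rk_1&\rk_2&\rk_3&\rk_4\\\hline
u^1_r&k+1-r&k+1&0&0\\
u^2_r&0&r&k+1-r^+&0\\
u^3_r&0&0&k+1-r&k+1\\
u^4_r&k+1-r&0&0&r
\end{array}
\]

\emph{The test.} For each two-element set $\{a,b\}\subseteq\{1,\dots,p\}$, there is a vertex $y_{\{a,b\}}$, with an edge from $g$ and edges to $t_a$ and $t_b$. The only edge leaving $t_a$ is a loop.

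The goal sets are $F_1=\dots=F_4=\{g\}$ and $F_{4+a}=\{f_a,t_a\}$. The number of vertices is $4k+3p+1+\binom p2\le4k+n^2$.

For $S\subseteq\{1,\dots,p\}$ and $t\ge0$, let $h_{S,t}$ be the history that visits exactly the vertices $f_a$ with $a\in S$, reaches $u^4_k$, and then makes $t$ full laps of the ring.

\begin{lem}\label{lem:clock}
Fix a subgame perfect equilibrium and a set $S$. There are indices $r_0,r_1,\ldots\in\{1,\dots,k\}$, with $r_t=(r_{t+1})^+$ for all $t$, such that the following holds. In the lap from $h_{S,t}$ to $h_{S,t+1}$, player~$1$ chooses the exit edge at $u^1_s$ if and only if $s=r_{t+1}$.
\end{lem}

\begin{proof}
After any history ending on the ring, the outcome exits, since the owner of the current vertex can obtain a finite cost by exiting. It does so after fewer than $4k$ ring edges. Otherwise it would pass through its exit vertex one lap earlier, and the owner of that vertex would gain by exiting then.

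Consider a history ending at a ring vertex $u$ of player $i$. Suppose that, if he stays on the ring, the outcome exits at $u'$. Staying costs him between $1$ and $4k$ for the ring edges, while one unit of rank is worth $4k+1$. Therefore
\begin{equation}\label{eq:rule}
\text{player $i$ exits at $u$ if and only if }\rk_i(u)\le\rk_i(u').
\end{equation}

The outcome after $h_{S,t}$ cannot exit at $u^1_r$ or $u^3_r$. Indeed, it would pass just before through $u^2_r$ or $u^4_r$ respectively, whose owner would exit by~\eqref{eq:rule}. It cannot exit at $u^2_r$ either, since it would first pass through $u^3_{r^+}$, whose owner would exit. So it exits at some $u^4_{r_t}$, and this defines $r_t$.

Put $r=r_{t+1}$. We go backwards through the lap from $h_{S,t}$ to $h_{S,t+1}$, that is, in the order of the list~\eqref{eq:list}, and apply~\eqref{eq:rule} at each vertex.
\begin{itemize}
\item While the next exit is $u^4_r$, nobody exits at $u^1_s$ or $u^2_s$ for $s<r$. Player~1 exits at $u^1_r$, and so player~2 exits at $u^2_r$.
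\item While the next exit is $u^2_r$, nobody exits at $u^1_s$ or $u^2_s$ for $s>r$, nor at $u^3_s$ or $u^4_s$ for $s<r^+$. Player~3 exits at $u^3_{r^+}$, and so player~4 exits at $u^4_{r^+}$.
\item While the next exit is $u^4_{r^+}$, nobody exits at $u^3_s$ or $u^4_s$ for $s>r^+$.
\end{itemize}
Hence $r_t=r^+$, and player~1 exits only at $u^1_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a subgame perfect secure equilibrium and a machine for the strategy of player~1. Consider the histories $h_{S,t}$ with $|S|=\lfloor p/2\rfloor$ and $0\le t<k$. They all end at $u^4_k$. We show that they lead to pairwise different states of the machine.

For a fixed $S$, the indices $r_1,\dots,r_k$ of Lemma~\ref{lem:clock} are pairwise different. So different values of $t$ require different choices by player~1 during the next lap.

For $S\ne S'$, choose $a\in S\setminus S'$ and $b\in S'\setminus S$. After $h_{S,t}\,g\,y_{\{a,b\}}$, moving to $t_a$ gives player $4+b$ an infinite cost, and moving to $t_b$ gives him a finite cost. All other costs, including that of player~1, are the same for both moves. Security therefore forces player~1 to move to $t_a$. By symmetry, he must move to $t_b$ after $h_{S',t'}\,g\,y_{\{a,b\}}$, for every $t'$.

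This gives the stated number of states. If $k\ge n^2$, then $k\ge|V|/5$, and the binomial coefficient is $\Omega(2^n/\sqrt n)$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:clock} does not use security. Taken alone with the vertex $g$, the ring is a four-player game with $4k+1$ vertices in which every subgame perfect equilibrium needs $k$ memory states.
\end{rem}

\section{Games without a Subgame Perfect Secure Equilibrium}\label{sec:none}

We finally show that the hypothesis of Theorem~\ref{thm:main} cannot be replaced by the natural weaker ones. In a \emph{discounted} game, the cost of a play $\rho$ for player $i$ is $\sum_{k\ge0}\lambda^kc_i(\rho_k,\rho_{k+1})$, for a fixed $\lambda\in(0,1)$. Such cost functions are bounded and continuous.

\begin{thm}\label{thm:none}\leavevmode
\begin{enumerate}
\item Some two-player quantitative reachability game with non-negative costs has no secure equilibrium.
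\item Some three-player reachability game in which all edges cost $0$ has no subgame perfect secure equilibrium.
\item Some two-player discounted game has no subgame perfect secure equilibrium.
\end{enumerate}
\end{thm}

The games in (2) and (3) do have secure equilibria, by~\cite{DFKSV14}. The game in (3) also has a subgame perfect equilibrium, by~\cite{FL83}. So continuity guarantees each of the two properties separately, but not their combination.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,>=stealth,every node/.style={minimum size=6mm,inner sep=1pt}]
\node[draw,circle] (s) at (0,0) {$s$};
\node[draw,circle] (a) at (1.8,0) {$a$};
\node[draw,rectangle] (b) at (3.6,0) {$b$};
\node[draw,circle] (t) at (5.4,0) {$t$};
\draw (1.8,0.9) -- (a);
\path (a) edge (s) (b) edge (t)
      (a) edge[bend left=25] (b) (b) edge[bend left=25] (a)
      (s) edge[loop left] (s) (t) edge[loop right] (t);
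\end{tikzpicture}
\caption{Player~1 owns the circles and player~2 owns the square.}
\label{fig:sv}
\end{figure}

Parts (2) and (3) use the graph of Figure~\ref{fig:sv}. The next lemma is the argument of Solan and Vieille~\cite{SV03}, which we include for completeness.

\begin{lem}\label{lem:sv}
In the graph of Figure~\ref{fig:sv}, let $\ell=(ab)^\omega$. Suppose that, for all plays $\rho_s$ reaching $s$ and $\rho_t$ reaching $t$,
\[
\Cost(\rho_t)\prec_1\Cost(\rho_s)\prec_1\Cost(\ell)
\quad\text{and}\quad
\Cost(\ell)\prec_2\Cost(\rho_t)\prec_2\Cost(\rho_s).
\]
Then there is no subgame perfect secure equilibrium from $a$.
\end{lem}

\begin{proof}
Suppose that there is one. Let $T$ be the set of $r\ge1$ such that player~2 moves to $t$ after $(ab)^r$.

Assume that $r<r'$ are consecutive elements of $T$. After $(ab)^{r'-1}a$, player~1 must move to $s$. So the outcome after $(ab)^ra$ reaches $s$, and player~2 gains by moving to $a$ after $(ab)^r$. This is a contradiction, so $T$ has at most one element.

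Choose $r$ larger than every element of $T$. After $(ab)^ra$, player~1 can obtain $\ell$, which he prefers to every play reaching $s$. So the outcome after $(ab)^ra$ is $\ell$. But then player~2 gains by moving to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:none}]
(1) Player~1 owns two vertices $v_0$ and $g$, and $F_1=F_2=\{g\}$. There is a loop on $v_0$ with costs $(0,1)$. There is an edge from $v_0$ to $g$ and a loop on $g$, both with costs $(1,1)$. The play $v_0^\omega$ has infinite cost for player~1, and he gains by moving to $g$. For $k\ge1$, the play $v_0^kg^\omega$ has cost profile $(1,k)$, and $(1,k)\prec_1(1,k+1)$. So no play is the outcome of a secure equilibrium.

(2) In Figure~\ref{fig:sv}, add a third player who owns no vertex. Put $F_1=\{a\}$, $F_2=\{s,t\}$ and $F_3=\{t\}$. The cost profiles of $\ell$, $\rho_s$ and $\rho_t$ are $(0,+\infty,+\infty)$, $(0,0,+\infty)$ and $(0,0,0)$. Lemma~\ref{lem:sv} applies.

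(3) In Figure~\ref{fig:sv}, give costs $(0,-1)$ to the edge $(a,s)$, costs $(1,0)$ to the edge $(b,t)$, and costs $(0,0)$ to all other edges. The cost profiles of $\ell$, $\rho_s$ and $\rho_t$ have the forms $(0,0)$, $(0,-\lambda^k)$ and $(\lambda^{k'},0)$. Lemma~\ref{lem:sv} applies again.
\end{proof}

\section{Conclusion and Perspectives}

Subgame perfect secure equilibria exist in all multiplayer quantitative reachability games with positive cycles, and they can be chosen without unnecessary cycles. In the worst case they need $2^n|V|$ memory states, up to a factor polynomial in $n$, and the upper bound does not depend on the costs. Existence may fail once cycles of cost zero are allowed.

Several questions remain. Our two memory bounds differ by a factor $O(n^{5/2})$, and the lower bound uses non-unit costs to obtain the factor $|V|$. Our construction takes exponential time, and we do not know whether polynomial time suffices for a fixed number of players. Finally, we construct one equilibrium and do not describe all of them. We do not know whether every cost profile of a subgame perfect secure equilibrium can be realized with finite memory. Nor do we know the complexity of deciding whether such an equilibrium exists under given bounds on the costs.

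\end{document}
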